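\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,nohead,left=2.5cm,right=2.5cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Maximal Domains for Doctor-Optimal Stability\\ in Many-to-Many Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A many-to-many market with contracts is known to have a doctor-optimal stable
allocation when all choices are unitary, doctors are substitutable, and
hospitals are unilaterally substitutable. We extend this theorem to doctors
who are not substitutable and to markets that are not unitary, and we show
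that both extensions are sharp. In unitary markets, exactly two pairs of
domains containing the unit-demand choice functions are maximal for the
guarantee. One is the known pair. In the other, both sides are only
unilaterally substitutable, and a change of terms with one doctor never makes
a hospital drop another, as is true under the law of aggregate demand. When a
doctor and a hospital may sign up to \(q\) contracts, exactly one pair of
domains containing the substitutable choice functions is maximal: doctors are
substitutable, and hospitals are substitutable with respect to submenus having
at most \(q\) contracts per doctor. A single cumulative offer process finds
the allocation in all these cases. As a consequence, many-to-one markets with
unilaterally substitutable hospitals have a hospital-optimal stable
allocation.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In matching with contracts, an agreement determines who works with whom and on
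what terms \citep{HM2005}. We consider markets in which doctors and hospitals
may both have several partners. Such a market is unitary if no agent ever
chooses two contracts with the same partner. All choice functions in this
paper satisfy irrelevance of rejected contracts.

We ask which restrictions on the two sides ensure that some stable allocation
\(Y^D\) is doctor-optimal, in the sense that
\[
C_D(Y^D\cup Y)=Y^D
\qquad
\text{for all stable }Y.
\]
Offered her contracts at \(Y^D\) together with those at any other stable
allocation, each doctor then keeps exactly the former.

For unit-demand doctors, \citet{HK2010} prove that unilateral substitutability
of hospitals is sufficient, and \citet{Kasuya2021} proves that it is necessary
in the maximal-domain sense. The closest result to ours is
\citet[Theorem~1]{Yang2026}. It states that if all choice functions are
unitary, doctors are substitutable, and hospitals are unilaterally
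substitutable, then the doctor-proposing cumulative offer process always ends
at a doctor-optimal stable allocation. Yang also observes that the hospital
domain cannot be enlarged, within the unitary class, while the doctor domain
is held fixed. Without unitarity the conclusion can fail
\citep[Example~3]{BH2026}. These results leave open whether doctors must be
substitutable, and what should replace unilateral substitutability when
unitarity is dropped. We answer both questions.

Our first result removes doctor substitutability. A doctor who is not
substitutable may choose a contract \(x\) from a large menu but pass it over
for \(y\) in a smaller one, where \(y\) is another contract with the same
hospital or no contract with that hospital. We call the switch from \(y\) to
\(x\) \emph{reversible}. We call it \emph{displacing} if it can make the
hospital drop some other doctor. Theorem~\ref{thm:main} shows that a
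doctor-optimal stable allocation exists whenever doctors are unitary,
hospitals are unilaterally substitutable and unitary, and no switch is both
reversible and displacing. Substitutable doctors have no reversible switches,
so Yang's theorem is a special case. The theorem also covers markets in which
\emph{neither} side is substitutable: it suffices that both sides be
unilaterally substitutable and that hospitals obey the law of aggregate
demand.

The usual cumulative offer process can miss the allocation in these markets,
because it lets a hospital choose among several offers from the same doctor.
We change the rejection rule. A unitary hospital rejects an offer only if it
would do so were that offer the only one from its doctor. Doctors then choose
among the surviving offers at the end. With substitutable doctors, this is the
usual process.

Our second result classifies unitary markets completely. Call a hospital
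\emph{term-neutral} if no switch between two actual contracts is displacing.
Theorem~\ref{thm:unitary} shows that a pair of domains containing the
unit-demand choice functions guarantees a doctor-optimal stable allocation if
and only if it lies within one of the following two pairs:
\begin{center}
\begin{tabular}{lll}
 & Doctors & Hospitals\\
\hline
I & substitutable & unilaterally substitutable\\
II & unilaterally substitutable & unilaterally substitutable and term-neutral
\end{tabular}
\end{center}
Pair~I is Yang's, and to our knowledge pair~II is new. The two cannot be
merged. Indeed, unilateral substitutability on both sides does not even ensure
that a stable allocation exists.

Our third result removes unitarity. Suppose that each doctor signs at most
\(q\) contracts with any one hospital. Call a hospital
\emph{\(q\)-substitutable} if every contract that it rejects from a menu with
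at most \(q\) contracts per doctor is also rejected from all larger menus. For
unitary hospitals, the case \(q=1\) is unilateral substitutability. The case
\(q=\infty\) is substitutability. Theorem~\ref{thm:main} covers substitutable
doctors and \(q\)-substitutable hospitals for every \(q\), however many
contracts the hospitals choose. Theorem~\ref{thm:nonunitary} shows that, when
both sides respect the bound \(q\), this is the unique maximal pair containing
the substitutable choice functions. It follows that the finite list above has
no finite counterpart once the bound is removed.

Pair~II has a consequence for the many-to-one model of \citet{HK2010}, in
which the stable set need not be a lattice. Exchanging the two sides shows
that this model always has a hospital-optimal stable allocation. We also
obtain a rural hospitals theorem for markets in which both sides are only
unilaterally substitutable.

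Several ingredients come from earlier work. Proving stability from the
irrevocability of rejections along an offer process is the method of
\citet{HK2010}, \citet{HKW2021}, and, for many-to-many markets,
\citet{BHZ2021}. The absence of reversible switches between actual contracts
is a choice-based version of the Pareto separability of \citet{HK2010}. The
hospital half of Proposition~\ref{prop:US} is due to \citet{Kasuya2021}; our
proof uses the cycle construction of \citet{HK2008} and a case distinction
related to that of \citet{AT2015}. For \(q=\infty\), the necessity of
substitutability is known even for the existence of stable allocations
\citep{HK2017}. \citet{Guinazu2026} study maximal domains for the different
question of whether pairwise stable allocations exist.

Section~\ref{sec:model} sets out the model and the conditions on choice.
Section~\ref{sec:process} defines the process and proves that its outcome is
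doctor-optimal. Section~\ref{sec:maximal} contains the two classifications,
and Section~\ref{sec:consequences} draws consequences.
Section~\ref{sec:conclusion} states what remains open. Technical proofs are
collected in the appendices.

\section{Model and stability}
\label{sec:model}

\subsection{Environment and choice behavior}

Let \(D\), \(H\), and \(X\) be finite sets of doctors, hospitals, and
contracts. The parties to contract \(x\) are \(d(x)\in D\) and \(h(x)\in H\),
and each is the other's \emph{partner} in \(x\). For \(Y\subseteq X\) and an
agent \(a\), let \(Y_a\) be the set of contracts in \(Y\) to which \(a\) is a
party. We abbreviate \(Y\cup\{x\}\) to \(Y+x\) and \(Y\setminus\{x\}\) to
\(Y-x\).

Agent \(a\) chooses \(C_a(A)\subseteq A\) from each menu \(A\subseteq X_a\).
For arbitrary \(Y\subseteq X\), put \(C_a(Y):=C_a(Y_a)\), and let \(C_D(Y)\)
and \(C_H(Y)\) be the unions of these choices over doctors and over hospitals.
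Throughout, every choice function is assumed to satisfy \emph{irrelevance of
rejected contracts} (IRC; \citealp{AS2013}):
\[
C_a(A)\subseteq B\subseteq A
\quad\Longrightarrow\quad
C_a(B)=C_a(A).
\]

\begin{definition}
\label{def:q}
Let \(q\in\{1,2,\ldots,\infty\}\). A set of contracts is \emph{\(q\)-bounded}
if it has at most \(q\) contracts for each doctor--hospital pair. A choice
function is \emph{\(q\)-bounded} if all its values are. It is
\emph{\(q\)-substitutable} if
\[
C_a(A)\cap B\subseteq C_a(B)
\qquad
\text{whenever }B\subseteq A\subseteq X_a\text{ and }B\text{ is \(q\)-bounded}.
\]
\end{definition}

\emph{Unitary} means \(1\)-bounded, and \emph{substitutable} means
\(\infty\)-substitutable. An agent has \emph{unit demand} if it strictly ranks
a set of acceptable contracts and chooses the best available one, if there is
any. The \emph{law of aggregate demand} holds if \(B\subseteq A\) implies
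\(|C_a(B)|\leq|C_a(A)|\). Finally, the choice function of a doctor or a
hospital is \emph{unilaterally substitutable} \citep{HK2010} if
\[
z\in C_a(A\cup\{x,z\})
\quad\Longrightarrow\quad
z\in C_a(A+z)
\]
whenever the partner of \(a\) in \(z\) has no contract in \(A\subseteq X_a\).

\begin{lemma}
\label{lem:US}
A unitary choice function is unilaterally substitutable if and only if it is
\(1\)-substitutable.
\end{lemma}

This is a variant of an equivalence of \citet{BH2026}, and
Appendix~\ref{app:choice} gives a short proof. Their condition of
substitutability across doctors requires
\(|(C_h(A)\cap B)_d|\leq|C_h(B)_d|\) for all \(B\subseteq A\) and all \(d\).
It implies \(1\)-substitutability whether or not \(C_h\) is unitary.

\subsection{Switches and conflicts}

Let \(\bot\) be a null contract, with \(B+\bot=B-\bot=B\). For a unitary set
\(B\), let \(B(x)\) be the contract between \(d(x)\) and \(h(x)\) in \(B\), or
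\(\bot\) if there is none. A \emph{switch} is an ordered pair \((y,x)\), where
\(x\in X\) and \(y\) is either \(\bot\) or another contract with the same two
parties. The switch is \emph{null} in the first case and \emph{proper} in the
second.

\begin{definition}
\label{def:conflict}
Let \((y,x)\) be a switch with \(d=d(x)\) and \(h=h(x)\), and let \(C_d\) be
unitary.
\begin{enumerate}
\item The switch is \emph{reversible} if there are menus
\(A\subseteq A'\subseteq X_d\) such that \(x\in A\cap C_d(A')\), while the
contract with \(h\) in \(C_d(A)\) is \(y\) (there is none if \(y=\bot\)).
\item The switch is \emph{displacing} if there are a unitary menu
\(B\subseteq X_h\) with \(B(x)=y\) and a contract \(z\in B-y\) such that
\[
\{z\}+y\subseteq C_h(B)
\qquad\text{and}\qquad
z\notin C_h(B-y+x).
\]
\item The switch is a \emph{conflict} if it is reversible and displacing.
\end{enumerate}
A hospital is \emph{term-neutral} if none of its proper switches is
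displacing.
\end{definition}

Reversibility depends only on the doctor's choice function, and displacement
only on the hospital's. For an example, let \(x\) and \(y\) be contracts with
one doctor and \(z\) a contract with another. A hospital that chooses
according to
\begin{equation}
\label{eq:nonneutral}
\{x\}\succ\{y,z\}\succ\{y\}\succ\{z\}\succ\emptyset
\end{equation}
is unitary and substitutable. It is not term-neutral, since it no longer wants
\(z\) once \(x\) replaces \(y\).

\begin{lemma}
\label{lem:switch}
\begin{enumerate}
\item[(i)] A unitary doctor is substitutable if and only if none of her
switches is reversible. She is unilaterally substitutable if and only if none
of her null switches is reversible.
\item[(ii)] Let \(C_h\) be unitary and unilaterally substitutable, and let
\(B\) and \(z\) witness that \((y,x)\) is displacing. Then
\(C_h(B+x)=C_h(B-y+x)\), and this set contains \(x\) but neither \(y\) nor
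\(z\).
\item[(iii)] A unitary, unilaterally substitutable hospital that obeys the law
of aggregate demand is term-neutral.
\end{enumerate}
\end{lemma}

Appendix~\ref{app:choice} proves the lemma.

\subsection{Stability and revealed optimality}

An allocation is any subset of \(X\). Allocation \(Y\) is \emph{stable} if it
is individually rational, meaning \(C_D(Y)=C_H(Y)=Y\), and no nonempty
\(Z\subseteq X\setminus Y\) \emph{blocks} it, meaning
\(Z\subseteq C_D(Y\cup Z)\cap C_H(Y\cup Z)\).

A stable allocation \(Y^D\) is \emph{doctor-optimal} if
\(C_D(Y^D\cup Y)=Y^D\) for all stable \(Y\). Hospital optimality is defined
symmetrically. There is at most one doctor-optimal allocation, because two
such allocations both equal the doctors' choice from their union. With
substitutable doctors, it is the greatest stable allocation in the order of
\citet{Blair1988}. The definition itself does not require substitutability.

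We repeatedly use the following consequence of stability.

\begin{lemma}
\label{lem:block}
Let \(Y\) be stable, \(h\) a hospital, and \(B\subseteq X_h\). If
\(Z\subseteq C_D(Y\cup Z)\) for every \(Z\subseteq B\setminus Y\), then
\(C_h(Y\cup B)=Y_h\). For unitary \(B\), it is enough that \(x\in C_D(Y+x)\)
for every \(x\in B\setminus Y\). The same statements hold with the two sides
exchanged.
\end{lemma}

\begin{proof}
Put \(Z:=C_h(Y\cup B)\setminus Y\). By IRC,
\(C_h(Y\cup Z)=C_h(Y\cup B)\supseteq Z\). As \(Z\) does not block, it is
empty, and so \(C_h(Y\cup B)=C_h(Y)=Y_h\). When \(B\) is unitary, each doctor
has at most one contract in any subset of \(B\), which gives the second
statement.
\end{proof}

\section{Cumulative offers with deferred choice of terms}
\label{sec:process}

This section is developed under the following assumption.

\begin{assumption}
\label{ass:main}
For some \(q\in\{1,2,\ldots,\infty\}\), every doctor is \(q\)-bounded and
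every hospital is \(q\)-substitutable. In addition, at least one of the
following holds:
\begin{enumerate}
\item[(a)] \(q=1\) and no switch is a conflict;
\item[(b)] every doctor is substitutable.
\end{enumerate}
\end{assumption}

Hospitals need not be unitary or \(q\)-bounded. By Lemmas~\ref{lem:US}
and~\ref{lem:switch}, the markets of \citet{Yang2026} satisfy both
alternatives with \(q=1\).

\subsection{The process}

For a set of offers \(O\), define the rejected offers by
\[
\rho(O):=\{z\in O: z\in B\setminus C_H(B)\text{ for some \(q\)-bounded }
B\subseteq O\}.
\]
The map \(\rho\) is increasing, and \(q\)-substitutability gives
\begin{equation}
\label{eq:dead}
\rho(O)\cap C_H(A)=\emptyset
\qquad
\text{for all }A\supseteq O.
\end{equation}

Start from \(O^0=R^0=\emptyset\). If \(C_D(X\setminus R^t)\subseteq O^t\),
stop. If not, select any \(x_{t+1}\in C_D(X\setminus R^t)\setminus O^t\) and
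put
\[
O^{t+1}:=O^t+x_{t+1},
\qquad
R^{t+1}:=\rho(O^{t+1}).
\]
The sets \(R^t\subseteq O^t\) increase with \(t\), and the process stops at
some \(t^*\leq|X|\). Its \emph{outcome} is
\[
Y^*:=C_D(X\setminus R^{t^*})\subseteq O^{t^*}\setminus R^{t^*}.
\]

The rejection rule is simple when \(q=1\) and \(h\) is unitary. For
\(z\in O_h\), put \(T:=(O_h\setminus X_{d(z)})+z\). Then
\[
z\in\rho(O)
\quad\Longleftrightarrow\quad
z\notin C_h(T).
\]
Indeed, every unitary subset of \(O_h\) containing \(z\) lies in \(T\), which
gives one direction. Conversely, if \(z\notin C_h(T)\), then \(C_h(T)+z\) is a
unitary menu from which \(z\) is rejected. In unitary markets the process
therefore needs only \(O(|X|^2)\) evaluations of individual choice functions.

Three lemmas, proved in Appendix~\ref{app:process}, describe an arbitrary
trajectory.

\begin{lemma}[Substitutable doctors]
\label{lem:usual}
Under (b), for every \(t\),
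\[
O^t\setminus R^t=C_H(O^t)\subseteq C_D(X\setminus R^t).
\]
In particular, \(Y^*=C_H(O^{t^*})\).
\end{lemma}

Thus, under (b), the process is the usual one, in which hospitals hold their
choices from the accumulated offers and reject the rest. Under (a), a doctor
may instead have several surviving offers at one hospital, and she may abandon
some of them. The next two lemmas show that abandoned offers do no harm.

\begin{lemma}[Stable contracts are never rejected]
\label{lem:invariant}
If \(Y\) is stable, then \(Y\cap R^t=\emptyset\) for every \(t\).
\end{lemma}

\begin{lemma}[Rejections do not depend on abandoned offers]
\label{lem:terminal}
At termination, \(R^{t^*}\subseteq\rho(Y^*\cup R^{t^*})\).
\end{lemma}

Both rest on one exchange. Suppose that a rejection is caused by a menu
containing an offer \(x\) that its doctor would now pass over for \(y\). The
switch \((y,x)\) is reversible and hence not displacing. We may therefore
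replace \(x\) by \(y\) without undoing the rejection.

\subsection{Doctor optimality}

\begin{theorem}[Doctor-optimal stability]
\label{thm:main}
Under Assumption~\ref{ass:main}, a doctor-optimal stable allocation exists,
and it is the outcome of every trajectory of the process.
\end{theorem}

\begin{proof}
Write \(R:=R^{t^*}\). By IRC,
\begin{equation}
\label{eq:top}
C_D(Y^*\cup Z)=Y^*
\qquad
\text{for all }Z\subseteq X\setminus R.
\end{equation}
In particular, \(C_D(Y^*)=Y^*\). The set \(Y^*\) is a \(q\)-bounded subset of
\(O^{t^*}\) that is disjoint from \(\rho(O^{t^*})\), so \(C_H(Y^*)=Y^*\) as
well.

Suppose that \(Z\) blocks \(Y^*\). By Lemma~\ref{lem:terminal} and
\eqref{eq:dead}, the set \(C_H(Y^*\cup R\cup Z)\) is disjoint from \(R\). It
thus lies in \(Y^*\cup Z\), and IRC shows that it equals \(C_H(Y^*\cup Z)\).
Since the latter contains \(Z\), we get \(Z\subseteq X\setminus R\). By
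\eqref{eq:top}, doctors then choose no contract of \(Z\), a contradiction.
Hence \(Y^*\) is stable.

Every stable \(Y\) lies in \(X\setminus R\) by Lemma~\ref{lem:invariant}.
Taking \(Z=Y\) in \eqref{eq:top} shows that \(Y^*\) is doctor-optimal.
\end{proof}

\begin{corollary}[Unilateral substitutability on both sides]
\label{cor:twosided}
Let every agent be unitary and unilaterally substitutable. If all hospitals
are term-neutral, and in particular if they obey the law of aggregate demand,
then a doctor-optimal stable allocation exists.
\end{corollary}

\begin{proof}
Hospitals are \(1\)-substitutable by Lemma~\ref{lem:US}. By
Lemma~\ref{lem:switch}, no null switch is reversible and no proper switch is
displacing. So alternative (a) holds.
\end{proof}

The following example shows why the rejection rule had to be changed.

\begin{example}
\label{ex:process}
Doctor \(d\) has contracts \(x,y\) with hospital \(h\) and a contract \(w\)
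with hospital \(g\). She chooses according to
\[
\{x,w\}\succ\{y,w\}\succ\{y\}\succ\{x\}\succ\{w\}\succ\emptyset.
\]
She is unilaterally substitutable, and \((y,x)\) is reversible. Hospital \(g\)
accepts nothing, and \(h\) has unit demand with \(x\succ y\). The stable
allocations are \(\{x\}\) and \(\{y\}\), and the second is doctor-optimal.
Suppose that \(d\) offers \(x\), then \(w\), then \(y\). In the usual process,
\(h\) rejects \(y\) and the outcome is \(\{x\}\). In ours, only \(w\) is
rejected and the outcome is \(\{y\}\).

Now add a doctor whose only acceptable contract is \(z\), with
\(x\succ z\succ y\) at \(h\). Then \(z\) is rejected from \(\{x,z\}\), and
\(y\) is rejected from \(\{y,z\}\). The outcome is \(\{x\}\), as it must be,
since \(\{z\}\) blocks \(\{y\}\). Offers that have already been rejected must
therefore still count as competitors.
\end{example}

\section{Maximal domains}
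\label{sec:maximal}

A \emph{domain} is a class of choice functions that is closed under renaming
contracts and partners and under adding contracts that are never chosen. A
pair of domains \((\mathfrak D,\mathfrak H)\) \emph{guarantees doctor-optimal
stability} if a doctor-optimal stable allocation exists in every market whose
doctors have choice functions in \(\mathfrak D\) and whose hospitals have
choice functions in \(\mathfrak H\). Pairs are compared by componentwise
inclusion.

\subsection{Unitary markets}

The next two propositions give the obstructions. Their proofs are in
Appendix~\ref{app:unitary}.

\begin{proposition}
\label{prop:US}
Let a doctor or a hospital be unitary but not unilaterally substitutable. Then
this agent belongs to a market that has no doctor-optimal stable allocation
and in which all other agents have unit demand.
\end{proposition}

\begin{proposition}
\label{prop:conflict}
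Let \((y,x)\) be a conflict between a unitary doctor \(d\) and a unitary,
unilaterally substitutable hospital \(h\). Withdraw all contracts between
\(d\) and \(h\) other than \(x\) and \(y\). Let \(C^\circ\) be any unitary,
unilaterally substitutable hospital choice function that is not term-neutral.
Then \(d\) and \(h\) belong to a market that has no doctor-optimal stable
allocation and in which every other agent has unit demand or is a renamed copy
of \(C^\circ\).
\end{proposition}

Taking \(C^\circ\) from \eqref{eq:nonneutral}, we see that any single conflict
can destroy doctor optimality, even when all other agents are substitutable.

\begin{theorem}[The two maximal pairs]
\label{thm:unitary}
Let \(\mathfrak D\) and \(\mathfrak H\) be domains of unitary choice
functions, each containing all unit-demand choice functions. Then
\((\mathfrak D,\mathfrak H)\) guarantees doctor-optimal stability if and only
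if both of the following hold:
\begin{enumerate}
\item[(i)] all members of \(\mathfrak D\) and \(\mathfrak H\) are unilaterally
substitutable;
\item[(ii)] all members of \(\mathfrak D\) are substitutable, or all members
of \(\mathfrak H\) are term-neutral.
\end{enumerate}
Consequently, exactly two such pairs are maximal.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main} and
Corollary~\ref{cor:twosided}. Condition (i) is necessary by
Proposition~\ref{prop:US}.

Suppose that (i) holds and (ii) fails. By Lemma~\ref{lem:switch}(i), some
\(C_d\in\mathfrak D\) has a proper reversible switch. Some
\(C_h\in\mathfrak H\) has a proper displacing switch. Rename contracts and
partners so that both switches are the same pair \((y,x)\) between \(d\) and
\(h\), and so that the two functions share no other contract. Add each
remaining contract between \(d\) and \(h\) to the function that lacks it, as a
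contract that is never chosen. Such a contract occurs in no individually
rational allocation and in no blocking set, so it may be treated as withdrawn.
Proposition~\ref{prop:conflict} with \(C^\circ=C_h\) now gives a market in
\((\mathfrak D,\mathfrak H)\) without a doctor-optimal stable allocation.

The largest pairs satisfying the two alternatives in (ii) are pairs~I and~II
of the introduction. The doctor in Example~\ref{ex:process} and the hospital
in \eqref{eq:nonneutral} show that neither contains the other.
\end{proof}

If the two pairs are merged, stability itself can fail. \citet{BH2018} also
show by example that stable allocations may not exist once doctor
substitutability is dropped.

\begin{example}
\label{ex:empty}
There are doctors \(d,a,b\) and hospitals \(h,g,k\). The contracts are
\[
\begin{array}{c|ccc}
 & h & g & k\\
\hline
d & x,\,y & w & u\\
a & z & s & \\
b & v & & t
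\end{array}
\]
Four agents have unit demand:
\[
a: z\succ s,\qquad b: t\succ v,\qquad g: s\succ w,\qquad k: u\succ t.
\]
Each of \(d\) and \(h\) chooses exactly one of \(x,y\) whenever either is
available. Doctor \(d\) always takes \(w\), favors \(x\) over \(y\) exactly
when \(w\) is available, and takes \(u\) exactly when neither \(w\) nor \(y\)
is available. Hospital \(h\) always takes \(v\), favors \(y\) over \(x\)
exactly when \(v\) is available, and takes \(z\) exactly when neither \(v\)
nor \(x\) is available. All agents are unitary and unilaterally substitutable
and satisfy IRC.

A stable \(Y\) must contain \(x\) or \(y\), since otherwise \(\{x\}\) blocks.
Individual rationality and the absence of one-contract blocks give
\begin{align*}
y\in Y&\Rightarrow u\notin Y\Rightarrow t\in Y\Rightarrow v\notin Y
\Rightarrow z\in Y\Rightarrow s\notin Y\Rightarrow w\in Y,\\
x\in Y&\Rightarrow z\notin Y\Rightarrow s\in Y\Rightarrow w\notin Y
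\Rightarrow u\in Y\Rightarrow t\notin Y\Rightarrow v\in Y.
\end{align*}
In the first case \(\{x\}\) blocks, and in the second \(\{y\}\) blocks. No
allocation is stable.
\end{example}

\subsection{Nonunitary markets}

We now allow up to \(q\) contracts per pair. Appendix~\ref{app:nonunitary}
proves the following counterparts of the preceding propositions.

\begin{proposition}
\label{prop:qhospital}
Let a hospital be \(q\)-bounded but not \(q\)-substitutable. Then it belongs
to a market that has no doctor-optimal stable allocation, in which all doctors
are \(q\)-bounded and substitutable and all other hospitals have unit demand.
\end{proposition}

\begin{proposition}
\label{prop:qdoctor}
Let a doctor be \(q\)-bounded but not substitutable. Then she belongs to a
market that has no doctor-optimal stable allocation, in which all hospitals
are \(q\)-bounded and substitutable and all other doctors have unit demand.
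\end{proposition}

\begin{theorem}[The maximal pair for each bound]
\label{thm:nonunitary}
Fix \(q\in\{1,2,\ldots,\infty\}\). Let \(\mathfrak D\) and \(\mathfrak H\) be
domains of \(q\)-bounded choice functions, each containing all substitutable
\(q\)-bounded choice functions. Then \((\mathfrak D,\mathfrak H)\) guarantees
doctor-optimal stability if and only if every member of \(\mathfrak D\) is
substitutable and every member of \(\mathfrak H\) is \(q\)-substitutable.
\end{theorem}

\begin{proof}
Sufficiency is alternative (b) of Theorem~\ref{thm:main}. Necessity follows
from Propositions~\ref{prop:qhospital} and~\ref{prop:qdoctor}.
\end{proof}

One might hope for a finite list, as in Theorem~\ref{thm:unitary}, that covers
all choice functions. There is none. For finite \(q\), let \(\Pi_q\) be the
pair consisting of all substitutable \(q\)-bounded doctors and all
\(q\)-substitutable hospitals. Both of its domains contain the unit-demand
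choice functions.

\begin{corollary}[No finite classification]
\label{cor:infinite}
Every \(\Pi_q\) guarantees doctor-optimal stability, but no pair with this
guarantee contains both \(\Pi_q\) and \(\Pi_r\) for \(q<r\).
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:main}. For the second, let \(h\) have a
set \(E\) of \(q+1\) contracts with one doctor and a contract \(w\) with
another. Fix \(x\in E\), put \(C_h(E):=E-x\), and put \(C_h(A):=A\) for every
other menu. This function satisfies IRC and is \(q\)-substitutable, since it
rejects nothing from a \(q\)-bounded menu. It is \((q+1)\)-bounded but not
\((q+1)\)-substitutable, since \(x\in C_h(E+w)\).
Proposition~\ref{prop:qhospital} gives a market without a doctor-optimal
stable allocation. Its hospitals belong to \(\Pi_q\), and its doctors belong
to \(\Pi_r\).
\end{proof}

\section{Consequences}
\label{sec:consequences}

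\subsection{Hospital optimality}

Stability treats doctors and hospitals symmetrically, so
Corollary~\ref{cor:twosided} remains true when the sides are exchanged.

\begin{corollary}[Hospital-optimal stability]
\label{cor:hospital}
Let every agent be unitary and unilaterally substitutable. If doctors obey the
law of aggregate demand, then a hospital-optimal stable allocation exists. In
particular, when doctors have unit demand, there are both a doctor-optimal and
a hospital-optimal stable allocation.
\end{corollary}

\begin{proof}
The first claim is Corollary~\ref{cor:twosided} with the sides exchanged.
Unit-demand doctors obey the law of aggregate demand and are substitutable, so
the second follows from the first and Theorem~\ref{thm:main}.
\end{proof}

In the unit-demand case, the doctor-optimal allocation is that of
\citet{HK2010}. The hospital-optimal one is obtained by letting hospitals
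propose. A doctor rejects an offer when it is unacceptable or when she has
ever received a better one from a \emph{different} hospital.

\subsection{The rural hospitals theorem}

The next result extends the rural hospitals theorem of \citet{Yang2026} to
doctors who are not substitutable.

\begin{corollary}[Rural hospitals theorem]
\label{cor:rural}
Let every agent be unitary and unilaterally substitutable and obey the law of
aggregate demand. Then \(|Y_a|=|Y'_a|\) for every agent \(a\) and all stable
\(Y\) and \(Y'\).
\end{corollary}

\begin{proof}
Let \(Y^D\) be given by Corollary~\ref{cor:twosided}, and let \(Y\) be stable.
For each doctor, \(|Y_d|\leq|C_d(Y^D\cup Y)|=|Y^D_d|\).

Fix a hospital \(h\), and let \(N:=\{x\in Y^D_h:Y(x)=\bot\}\). Each \(x\in N\)
is in \(C_D(Y^D\cup Y)\), and \(Y+x\) is unitary, so \(x\in C_D(Y+x)\) by
Lemma~\ref{lem:US}. Lemma~\ref{lem:block} gives \(C_h(Y\cup N)=Y_h\). Since
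\(Y_h\cup N\) is unitary, \(h\) also rejects all of \(N\) from \(Y\cup Y^D\).
Thus \(C_h(Y\cup Y^D)\) is a unitary set involving only doctors who appear in
\(Y_h\), and
\[
|Y^D_h|\leq|C_h(Y\cup Y^D)|\leq|Y_h|.
\]
The inequalities for doctors add up to \(|Y|\leq|Y^D|\), and those for
hospitals add up to \(|Y^D|\leq|Y|\). None of them can be strict.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Doctor-optimal stability does not require substitutable doctors. In unitary
markets with unilaterally substitutable hospitals, it can fail only if a
doctor reverses a choice that matters to a hospital's demand for other
doctors. This yields exactly two maximal pairs of domains containing the
unit-demand choice functions. Unitarity is not required either. When doctors
may sign \(q\) contracts with a hospital, \(q\)-substitutability takes over
the role of unilateral substitutability.

The necessity results concern domains, and an individual market may violate
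our conditions and still have a doctor-optimal stable allocation. We have not
classified nonunitary pairs of domains that omit some substitutable choice
functions. By Corollary~\ref{cor:infinite}, a classification without a bound
on contracts would have to be infinite. In particular, it remains open whether
pair~II has an analogue for \(q\geq2\).

\appendix

\section{Choice conditions under unitarity}
\label{app:choice}

\begin{proof}[Proof of Lemma~\ref{lem:US}]
Let \(C_a\) be unitary and unilaterally substitutable, and let
\(z\in C_a(A)\cap B\), where \(B\subseteq A\) is unitary. The other contracts
in \(A\) with the same parties as \(z\) are not chosen and do not belong to
\(B\). By IRC, deleting them does not change the choice. Now delete the
remaining contracts outside \(B\) one at a time. Unilateral substitutability
keeps \(z\) chosen at each step, so \(z\in C_a(B)\).

Conversely, suppose that \(z\in C_a(A\cup\{x,z\})\setminus C_a(A+z)\) and that
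the partner in \(z\) has no contract in \(A\). Then \(B:=C_a(A+z)+z\) is a
unitary subset of \(A\cup\{x,z\}\), and \(z\notin C_a(B)\) by IRC. So \(C_a\)
is not \(1\)-substitutable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
(i) Substitutability fails exactly when there are \(A\subseteq A'\) and
\(x\in A\cap C_d(A')\) with \(x\notin C_d(A)\). This says that some switch is
reversible. If the switch is null, then \(C_d(A)+x\) is a unitary subset of
\(A'\) from which \(x\) is rejected, so \(1\)-substitutability fails.
Conversely, if \(1\)-substitutability fails, then \(A\) can be taken unitary,
and the switch is null. Now apply Lemma~\ref{lem:US}.

(ii) Put \(K:=C_h(B+x)\). The menu \(B-y+x\) is unitary and \(z\) is rejected
from it, so \(z\notin K\) by Lemma~\ref{lem:US}. If \(x\notin K\), then IRC
gives \(K=C_h(B)\), which contains \(z\). Hence \(x\in K\). Unitarity gives
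\(y\notin K\), and IRC gives \(K=C_h(B-y+x)\).

(iii) Suppose that a proper switch is displacing, and use the notation of
(ii). Since \(B\) is unitary, \(K-x\subseteq C_h(B)\setminus\{y,z\}\). Both
\(y\) and \(z\) are in \(C_h(B)\), so \(|C_h(B+x)|\leq|C_h(B)|-1\). This
violates the law of aggregate demand.
\end{proof}

\section{Technical results for the process}
\label{app:process}

We use two facts. First, every \(x\in O^{t+1}\) was chosen by its doctor from
\(X\setminus R^s\) for some \(s\leq t\), and this menu contains
\(X\setminus R^t\). Second, let \((y,x)\) be a switch that is not displacing,
let \(B\subseteq X_h\) be a unitary set containing \(x\), and put
\(B':=B-x+y\). Definition~\ref{def:conflict}, applied to \(B'\), gives
\begin{equation}
\label{eq:exchange}
y=\bot\ \text{ or }\ y\in C_h(B')
\quad\Longrightarrow\quad
C_h(B')-y\subseteq C_h(B).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:usual}]
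Put \(L:=O^t\setminus R^t\). Each contract of \(L\) lies in \(X\setminus R^t\)
and was chosen by its doctor from a superset of that menu. By
substitutability, \(L\subseteq C_D(X\setminus R^t)\). So \(L\) is a
\(q\)-bounded subset of \(O^t\) disjoint from \(\rho(O^t)\), which forces
\(C_H(L)=L\). By \eqref{eq:dead}, \(C_H(O^t)\subseteq L\), and IRC gives
\(C_H(O^t)=L\). For \(t=t^*\), the stopping rule gives \(Y^*\subseteq L\), and
hence \(Y^*=L\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:invariant}]
The claim holds at \(t=0\). Assume that \(Y\cap R^t=\emptyset\), where
\(t<t^*\).

\emph{Alternative (a).} The allocation \(Y\) is unitary because doctors are.
Fix a hospital \(h\). We show by induction on \(|B\setminus Y|\) that
\begin{equation}
\label{eq:kept}
B\cap Y\subseteq C_h(B)
\qquad
\text{for every unitary }B\subseteq(O^{t+1}\cup Y)_h.
\end{equation}
By the definition of \(\rho\), this gives \(Y\cap R^{t+1}=\emptyset\).

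Suppose first that \(x\in C_D(Y+x)\) for all \(x\in B\setminus Y\). This
includes the case \(B\subseteq Y\). Lemma~\ref{lem:block} gives
\(C_h(Y\cup B)=Y_h\), and \(1\)-substitutability gives \eqref{eq:kept}.

Otherwise, take \(x\in B\setminus Y\) with \(x\notin C_d(Y+x)\), where
\(d=d(x)\). Then \(C_d(Y+x)=Y_d\) by IRC. Doctor \(d\) chose \(x\) from some
\(X\setminus R^s\) with \(s\leq t\), and this menu contains \(Y+x\). Therefore
\((y,x)\) is reversible for \(y:=Y(x)\), and so it is not displacing. The set
\(B':=B-x+y\) is a unitary subset of \((O^{t+1}\cup Y)_h\) with fewer
contracts outside \(Y\). By induction, \(B'\cap Y\subseteq C_h(B')\). In
particular, \(y\in C_h(B')\) unless \(y=\bot\). Now \eqref{eq:exchange} gives
\[
B\cap Y=(B'\cap Y)-y\subseteq C_h(B).
\]

\emph{Alternative (b).} Put \(B:=O^{t+1}\setminus R^t\). By
Lemma~\ref{lem:usual} and the choice of \(x_{t+1}\), we have
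\(B\subseteq C_D(X\setminus R^t)\), so \(B\) is \(q\)-bounded. For every
\(Z\subseteq B\), the menu \(Y\cup Z\) lies in \(X\setminus R^t\), and
substitutability gives \(Z\subseteq C_D(Y\cup Z)\). Applying
Lemma~\ref{lem:block} to each hospital, we get \(C_H(Y\cup B)=Y\). By
\(q\)-substitutability, \(Y\cap B\subseteq C_H(B)\).

Moreover, \(C_H(O^{t+1})\subseteq B\) by \eqref{eq:dead}, so
\(C_H(O^{t+1})=C_H(B)\) by IRC. Hence
\[
Y\cap O^{t+1}=Y\cap B\subseteq C_H(O^{t+1}).
\]
The last set is disjoint from \(R^{t+1}\subseteq O^{t+1}\) by \eqref{eq:dead}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:terminal}]
Write \(O:=O^{t^*}\) and \(R:=R^{t^*}\). Under (b), Lemma~\ref{lem:usual}
gives \(Y^*\cup R=O\), and there is nothing to prove.

Assume (a). Take \(z\in R\), and let \(h=h(z)\). Among the unitary sets
\(B\subseteq O_h\) with \(z\in B\setminus C_h(B)\), choose one with the fewest
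contracts outside \(Y^*\cup R\). Suppose that \(B\) contains such a contract
\(x\). Then \(x\neq z\). The contract \(x\) lies in \(X\setminus R\) and was
chosen by its doctor from a superset of \(X\setminus R\). From
\(X\setminus R\) itself she chooses \(y:=Y^*(x)\neq x\) at \(h\). Thus
\((y,x)\) is reversible, and so it is not displacing.

The set \(B':=B-x+y\) is a unitary subset of \(O_h\) containing \(z\). If
\(y\neq\bot\), then \(y\notin R=\rho(O)\), so \(y\in C_h(B')\). Since
\(z\neq y\) and \(z\notin C_h(B)\), implication \eqref{eq:exchange} gives
\(z\notin C_h(B')\). This contradicts the choice of \(B\). Hence
\(B\subseteq Y^*\cup R\), and \(z\in\rho(Y^*\cup R)\).
\end{proof}

\section{Counterexamples in unitary markets}
\label{app:unitary}

In the constructions below, a unit-demand agent finds unacceptable every
contract that is not listed for it. Such contracts occur in no individually
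rational allocation and in no blocking set. A unit-demand agent holding its
first choice is party to no blocking set. If a unit-demand doctor gets her
first choice at some stable allocation, she must also get it at a
doctor-optimal one.

\begin{proof}[Proof of Proposition~\ref{prop:US}]
Call the agent \(a\), and write \(C:=C_a\).

\emph{Case 1: there are a unitary set \(M+w\), with \(w\notin M\), and a
contract \(v\in M\) such that \(v\in C(M+w)\setminus C(M)\).}
Let \(i\) and \(j\) be the partners of \(a\) in \(v\) and \(w\). They are
distinct. Add an agent \(b\) on the side of \(a\), with a contract \(s\) with
\(i\) and a contract \(t\) with \(j\). Set
\[
i: v\succ s,\qquad j: t\succ w,\qquad b: s\succ t.
\]
Every other partner appearing in \(M\) accepts only its contract in \(M\).

Suppose that \(Y\) is stable. If \(v\in Y\), then \(s\notin Y\), and so
\(t\in Y\), since otherwise \(\{t\}\) blocks. Hence \(Y_a\subseteq M\). Every
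contract in \(M\) is its partner's first choice, so Lemma~\ref{lem:block}
gives \(Y_a=C(M)\), which does not contain \(v\). If \(v\notin Y\), then
\(s\in Y\), since otherwise \(\{s\}\) blocks, and so \(t\notin Y\). Every
contract in \((M+w)\setminus Y\) is then chosen by its partner when added to
\(Y\). Lemma~\ref{lem:block} gives \(Y_a=C(M+w)\), which contains \(v\). Both
possibilities are contradictory, so no allocation is stable.

\emph{Case 2: there are no such \(M\), \(w\), and \(v\).}
By Lemma~\ref{lem:US}, there are a menu \(A\) and a contract \(x\in P:=C(A)\)
that is rejected from some unitary subset of \(A\) containing it. Among the
unitary \(M\subseteq A\) with \(x\in M\setminus C(M)\), choose one that
maximizes \(|M\cap P|\). Put \(Q:=C(M)\).

We claim that the partner in every \(p\in P\setminus M\) has a contract in
\(Q\). Suppose not, and put \(m:=M(p)\), which is null or rejected from \(M\).
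Since \(P\) is unitary and \(p\notin M\), we have \(m\notin P\), and in
particular \(m\neq x\). By IRC, \(x\) is rejected from \(M-m\). Since Case~1
does not occur, \(x\) is also rejected from the unitary set \(M-m+p\). This
contradicts the choice of \(M\).

Let \(P^\circ\) consist of the contracts in \(P\) whose partners have no
contract in \(Q\). The claim gives \(P^\circ\subseteq M\). Also
\(x\in P^\circ\), because \(M\) is unitary and \(x\in M\setminus Q\). By IRC,
\[
C(P\cup Q)=P
\qquad\text{and}\qquad
C(Q\cup P^\circ)=Q.
\]
Let each partner appearing in \(Q\) rank its contract in \(Q\) first, followed
by its contract in \(P\setminus Q\), if any. Let each partner appearing in
\(P^\circ\) accept only that contract. Then \(P\) is stable, because \(a\)
holds its choice from all acceptable contracts. The allocation \(Q\) is stable
too, because a blocking set would lie in \(P^\circ\) and \(a\) would reject
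it.

Suppose that \(a\) is a hospital. A doctor-optimal \(Y\) must give every
doctor in \(Q\) her contract in \(Q\), and it must contain \(x\). So
\(Q+x\subseteq Y\subseteq Q\cup P^\circ\). Then \(C(Y)=Q\neq Y\), contrary to
individual rationality.

Suppose that \(a\) is a doctor. Add a doctor who accepts only a new contract
\(z\) with \(h(x)\), and give \(h(x)\) the ranking \(x\succ z\). The
allocations \(P\) and \(Q+z\) are stable, by the same reasoning and because
\(h(x)\) rejects \(z\) when it holds \(x\). A doctor-optimal \(Y\) must
contain \(z\). It must also satisfy \(Y_a=C(Y\cup P)=P\), since
\(Y_a\subseteq P\cup Q\). Then \(h(x)\) holds both \(x\) and \(z\), which is
impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conflict}]
Let \(A\subseteq A'\) witness reversibility, and put \(Q:=C_d(A)\) and
\(P:=C_d(A')\). Then \(x\in P\), \(Q(x)=y\), and
\begin{equation}
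\label{eq:PQ}
C_d(P\cup Q)=P,
\qquad
C_d(Q+x)=Q.
\end{equation}
Let \(B\) and \(z\) witness displacement, and put \(K:=C_h(B+x)\). By
Lemma~\ref{lem:switch}(ii), \(K=C_h(B-y+x)\) contains \(x\) but neither \(y\)
nor \(z\). Neither \(P\cup Q\) nor \(B+x\) contains a withdrawn contract.

\emph{The market.} Each doctor appearing in \(B-y\) accepts only her contract
in \(B\). Each hospital other than \(h\) that appears in \(Q\) ranks its
contract in \(Q\) first, followed by its contract in \(P\setminus Q\), if any.

Let \(W\) be the set of contracts in \(P-x\) whose hospitals do not appear in
\(Q\). For each \(w\in W\), add a copy \(h_w\) of \(C^\circ\), whose partners
are new doctors. Let \((y_w,x_w)\) be a proper displacing switch of \(h_w\),
with witnesses \(B_w\) and \(z_w\), and put \(K_w:=C_{h_w}(B_w+x_w)\). This
set contains \(x_w\) but neither \(y_w\) nor \(z_w\). Add a contract \(s_w\)
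between \(d(z_w)\) and \(h(w)\), and set
\[
h(w): s_w\succ w,
\qquad
d(z_w): z_w\succ s_w,
\qquad
d(x_w): y_w\succ x_w.
\]
Every other doctor appearing in \(B_w\) accepts only her contract in \(B_w\).
Thus \(d\) can sign only contracts in \(P\cup Q\), hospital \(h\) only those
in \(B+x\), and \(h_w\) only those in \(B_w+x_w\).

\emph{Two stable allocations.} Define
\[
Y^+:=P\cup K\cup\bigcup_{w\in W}C_{h_w}(B_w),
\qquad
Y^-:=Q\cup C_h(B)\cup\bigcup_{w\in W}(K_w+s_w).
\]
The sets \(P\) and \(K\) both give the pair \((d,h)\) the contract \(x\). The
sets \(Q\) and \(C_h(B)\) both give it \(y\). It follows that both allocations
are individually rational.

At \(Y^+\), agents \(d\) and \(h\) hold their choices from all contracts that
they can sign, so they are party to no blocking set. Doctors \(d(z_w)\) and
\(d(x_w)\) hold their first choices. A blocking set would therefore lie in the
union of the sets \(B_w\). But \(h_w\) already holds its choice from \(B_w\).
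Hence \(Y^+\) is stable.

At \(Y^-\), each \(h_w\) holds its choice from all contracts that it can sign,
and each unit-demand hospital appearing in \(P\cup Q\) holds its first choice.
A blocking set \(Z\) would therefore lie in \(B+x\). If \(x\in Z\), then
\(Z_d=\{x\}\), which \(d\) rejects by \eqref{eq:PQ}. If \(x\notin Z\), then
\(Z\subseteq B\), which \(h\) rejects because it holds \(C_h(B)\). Hence
\(Y^-\) is stable.

\emph{No optimum.} Suppose that \(Y\) is doctor-optimal. Comparison with
\(Y^+\) gives \(Y_d=C_d(Y\cup P)=P\), so \(x\in Y\) and
\(Y_h\subseteq B-y+x\). Comparison with \(Y^-\) gives \(z\in Y\). Every
contract in \((B-y+x)\setminus Y\) is the first choice of a unit-demand
doctor. Lemma~\ref{lem:block} therefore gives \(Y_h=C_h(B-y+x)=K\), which does
not contain \(z\). This is a contradiction.
\end{proof}

\section{Counterexamples in nonunitary markets}
\label{app:nonunitary}

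\begin{proof}[Proof of Proposition~\ref{prop:qhospital}]
Call the hospital \(h\). Take a menu \(A\), a \(q\)-bounded set
\(B\subseteq A\), and a contract \(z\in(P\cap B)\setminus C_h(B)\), where
\(P:=C_h(A)\). The set \(P\) is also \(q\)-bounded.

For each partner \(d\) of \(h\), add a unit-demand hospital that has two
contracts \(o_d,o'_d\) with \(d\) and ranks them \(o'_d\succ o_d\). Put
\[
I_d:=B_d\cap P,
\qquad
G_d:=(B_d\setminus P)+o_d,
\qquad
L_d:=(P_d\setminus B)+o'_d,
\]
and define
\[
C_d(T):=
\begin{cases}
T\cap(I_d\cup G_d) & \text{if }T\cap G_d\neq\emptyset,\\
T\cap(I_d\cup L_d) & \text{otherwise}.
\end{cases}
\]
Contracts in \(I_d\cup G_d\) are always chosen, and those in \(L_d\) are
chosen exactly when no contract of \(G_d\) is available. So \(C_d\) is
substitutable and satisfies IRC. It is \(q\)-bounded because its choice at
\(h\) lies in \(B_d\) or in \(P_d\).

Let \(Y^+\) consist of \(C_h(B)\) and all \(o_d\), and let \(Y^-\) consist of
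\(P\) and all \(o'_d\). Both are individually rational. At \(Y^+\), doctors
reject \(L_d\), so a blocking set would lie in \(B\), and \(h\) would reject
it. At \(Y^-\), the new hospitals hold their first choices, so a blocking set
would lie in \(B\subseteq A\), and \(h\) would again reject it. Both
allocations are thus stable.

Suppose that \(Y\) is doctor-optimal. Since \(z\in Y^-\) and \(o_d\in Y^+\)
are always chosen by their doctors, \(Y\) contains \(z\) and every \(o_d\).
Hence \(Y_h\subseteq B\). Doctors always choose the contracts of \(B\), so
Lemma~\ref{lem:block} gives \(Y_h=C_h(B)\), which does not contain \(z\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qdoctor}]
Call the doctor \(d\). Take \(A\subseteq A'\) and \(x\in(A\cap P)\setminus Q\),
where \(P:=C_d(A')\) and \(Q:=C_d(A)\). Then \eqref{eq:PQ} holds. Put
\(L:=P\setminus(Q+x)\), and rank the contracts of \(P\cup Q\) strictly, with
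\(x\) first, those in \(Q\) next, and those in \(L\) last.

For each partner \(g\) of \(d\), add a unit-demand doctor who has two
contracts \(o_g,o'_g\) with \(g\) and ranks them \(o'_g\succ o_g\). From a
menu \(T\subseteq X_g\), hospital \(g\) chooses as follows.
\begin{itemize}
\item If \(o_g\in T\), it takes \(o_g\) and the \(q\) best contracts in
\(T\cap(Q+x)\).
\item If \(o_g\notin T\), it takes \(o'_g\) when available, and the \(q\) best
contracts in \(T\cap(P\cup Q)\).
\end{itemize}
Here the \(q\) best contracts of a smaller set are all of its contracts. Add
one more doctor, who accepts only a new contract \(z\) with \(h(x)\). In
addition to the contracts above, \(h(x)\) takes \(z\) exactly when \(z\) is
available and \(x\) is not.

These choice functions are \(q\)-bounded. They are substitutable: because
\(L\) is ranked last, each contract is rejected exactly when the menu meets a
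condition that persists under enlargement. They satisfy IRC, because \(o_g\)
and \(x\) are never rejected and deleting a rejected contract does not change
the \(q\) best contracts taken.

Let \(Y^+\) consist of \(P\) and all \(o'_g\), and let \(Y^-\) consist of
\(Q+z\) and all \(o_g\). Both are individually rational, since \(P\) and \(Q\)
are \(q\)-bounded. At \(Y^+\), doctor \(d\) holds her choice from \(P\cup Q\),
every \(o_g\) is rejected by its doctor, and \(z\) is rejected by \(h(x)\). At
\(Y^-\), hospitals reject \(L\) and every \(o'_g\), so the only candidate
block is \(\{x\}\), which \(d\) rejects. Both allocations are thus stable.

A doctor-optimal \(Y\) would contain \(z\) and satisfy \(Y_d=C_d(Y\cup P)=P\).
It would then contain both \(x\) and \(z\), contrary to individual rationality
for \(h(x)\).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Afacan and Turhan(2015)]{AT2015}
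Afacan, M.~O. and B. Turhan (2015). On relationships between substitutes
conditions. \emph{Economics Letters} 126, 10--12.

\bibitem[Ayg\"un and S\"onmez(2013)]{AS2013}
Ayg\"un, O. and T. S\"onmez (2013). Matching with contracts: Comment.
\emph{American Economic Review} 103, 2050--2051.

\bibitem[Bando and Hirai(2018)]{BH2018}
Bando, K. and T. Hirai (2018). Existence of a stable outcome under observable
substitutability across doctors in many-to-many matching with contracts.
Working paper.

\bibitem[Bando and Hirai(2026)]{BH2026}
Bando, K. and T. Hirai (2026). Substitutes for nonunitary many-to-many
matching with contracts. \emph{Games and Economic Behavior} 158, 527--546.

\bibitem[Bando et~al.(2021)]{BHZ2021}
Bando, K., T. Hirai, and J. Zhang (2021). Substitutes and stability for
many-to-many matching with contracts. \emph{Games and Economic Behavior} 129,
503--512.

\bibitem[Blair(1988)]{Blair1988}
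Blair, C. (1988). The lattice structure of the set of stable matchings with
multiple partners. \emph{Mathematics of Operations Research} 13, 619--628.

\bibitem[Gui\~naz\'u et~al.(2026)]{Guinazu2026}
Gui\~naz\'u, N., N. Juarez, P. Manasero, P. Neme, and J. Oviedo (2026).
Pseudo-substitutability: A maximal domain for pairwise stability in matching
markets with contracts. arXiv:2604.18299.

\bibitem[Hatfield and Kojima(2008)]{HK2008}
Hatfield, J.~W. and F. Kojima (2008). Matching with contracts: Comment.
\emph{American Economic Review} 98, 1189--1194.

\bibitem[Hatfield and Kojima(2010)]{HK2010}
Hatfield, J.~W. and F. Kojima (2010). Substitutes and stability for matching
with contracts. \emph{Journal of Economic Theory} 145, 1704--1723.

\bibitem[Hatfield and Kominers(2017)]{HK2017}
Hatfield, J.~W. and S.~D. Kominers (2017). Contract design and stability in
many-to-many matching. \emph{Games and Economic Behavior} 101, 78--97.

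\bibitem[Hatfield et~al.(2021)]{HKW2021}
Hatfield, J.~W., S.~D. Kominers, and A. Westkamp (2021). Stability,
strategy-proofness, and cumulative offer mechanisms. \emph{Review of Economic
Studies} 88, 1457--1502.

\bibitem[Hatfield and Milgrom(2005)]{HM2005}
Hatfield, J.~W. and P.~R. Milgrom (2005). Matching with contracts.
\emph{American Economic Review} 95, 913--935.

\bibitem[Kasuya(2021)]{Kasuya2021}
Kasuya, Y. (2021). Unilateral substitutability is necessary for doctor-optimal
stability. \emph{Economics Letters} 207.

\bibitem[Yang(2026)]{Yang2026}
Yang, Y.-Y. (2026). Doctor-optimal stability in unitary many-to-many markets.
arXiv:2607.10756.

\end{thebibliography}

\end{document}
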